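# Infinite log-concavity of the Boros–Moll sequences by Sturm comparison

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof that the Boros–Moll sequences $(d_k(n))_{k=0}^n$ are strictly infinitely log-concave and become $3$-factor log-concave within $\lfloor\log_2n\rfloor+1$ iterations. The two known proofs of infinite log-concavity are computer-assisted. The proof given here uses Sturm comparison, one differential inequality, and a hand calculation of two iterates for $n\le11$. For the transposed sequences $(d_\ell(\ell+k))_{k\ge0}$ we obtain only a partial result: a computer-free proof of Zhao's conjecture for $\ell\ge1000$.

## 1. Introduction

The aim of this paper is to remove machine computation from the proof of the Boros–Moll conjecture. For a sequence $a$, extended by zero outside its support, let
$$(\mathcal La)_k=a_k^2-a_{k-1}a_{k+1}.$$
A positive sequence is *strictly infinitely log-concave* if every iterate $\mathcal L^ja$ is positive on the support of $a$. Boros and Moll [1] conjectured that all iterates are nonnegative for the coefficients of certain polynomials attached to a quartic integral.

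Two proofs are known.

- Xie and P. B. Zhang [14] showed that the first iterate has a real-rooted generating polynomial and applied Brändén's theorem [2]. They treat $n\le35$ by computing polynomial remainder sequences.
- Xie, C. X. T. Zhang and P. B. Zhang [15, Theorem 3.1] used holomorphic estimates and also obtained an iteration bound. They use interval arithmetic for $n\le1023$, and $512$-bit polynomial enclosures near both endpoints for larger $n$.

We write the first iterate as an average of dilated Narayana polynomials. A projective reflection compares consecutive arches of the integrand and gives real-rootedness. We then show that $\mathcal L$ separates real zeros and at least doubles their smallest logarithmic gap. This gives the iteration bound.

The paper [15] treats five families, so we state the scope precisely. Its Theorem 3.1 is proved here at full strength. Its Theorem 4.1, labelled as the main theorem in its source file, is Zhao's conjecture for the transposed sequences with $\ell\ge3$. **For that theorem we fall short: we prove it only for $\ell\ge1000$.** The other three families are not treated. No result of [14] or [15] is assumed.

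Section 2 gives a general sufficient condition. Section 3 applies it to the Boros–Moll sequences. Section 4, which is not needed for Section 3, concerns the transposed sequences.

## 2. A sufficient condition for infinite log-concavity

Write $a^{[j]}=\mathcal L^ja$. When $a^{[j]}$ is positive, put $c_j(k)=a^{[j]}_{k-1}a^{[j]}_{k+1}/(a^{[j]}_k)^2$, which is $0$ at an endpoint. The next iterate is positive exactly when every $c_j(k)<1$, and then
$$c_{j+1}(k)=c_j(k)^2\,\frac{(1-c_j(k-1))(1-c_j(k+1))}{(1-c_j(k))^2}.\tag{2.1}$$
In that case a bound $c_j(k)\le q$ with $q\le q_*=(3-\sqrt5)/2$ passes to $c_{j+1}(k)$, as observed in [9].

We use the Narayana polynomial
$$N_n(x)=\sum_{k=0}^nN_{n,k}x^k,\qquad N_{n,k}=\frac{n+1}{(k+1)(n-k+1)}\binom nk^2.$$
It is a transformed Jacobi polynomial [2, Section 3]:
$$\psi(\alpha):=\cos^{2n}(\alpha/2)\,N_n(-\tan^2(\alpha/2))=P_n^{(1,1)}(\cos\alpha)/(n+1).$$
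Thus $N_n(-y)$ has $n$ simple positive zeros $y_1<\dots<y_n$. Put $y_0=0$. By Jacobi's differential equation [13, Chapter IV], the functions $u(y)=y(1+y)^{-n-1}N_n(-y)$ and $f(\alpha)=\psi(\alpha)\sin^{3/2}\alpha$ satisfy
$$u''+\frac{(n+1)(n+2)}{y(1+y)^2}\,u=0,\qquad f''+\Big((n+\tfrac32)^2-\frac3{4\sin^2\alpha}\Big)f=0.\tag{2.2}$$

### 2.1. Averages of Narayana polynomials

Determining the sign of an oscillatory integral by comparing its arches is a classical method; see Pólya [10] and Sturm's convexity theorem in [13]. We compare the arches in a projective coordinate.

**Proposition 2.1.** *Let $p\ge\max\{\frac94,\frac2\pi\sqrt{n+2}\}$. Let $\chi$ be positive and continuous on $[0,\infty)$, with $\chi(T)\cosh^{2p}(T/2)$ nonincreasing. Then*
$$Q(x)=\sum_{k=0}^nN_{n,k}\,x^k\int_0^\infty e^{-kT}\chi(T)\,dT$$
*has $n$ distinct negative zeros.*

*Proof.* Let $Y=y_m$, where $1\le m\le n$. The substitution $y=Ye^{-T}$ gives
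$$Q(-Y)=\int_0^YF(y)\,y^{p-2}(y+Y)^{-2p}(1+y)^{n+1}u(y)\,dy,$$
with $F$ positive and nondecreasing. The integrals over the intervals $[y_{i-1},y_i]$ alternate in sign, and the first is positive. We claim that their absolute values strictly increase. Then $Q(-y_m)$ has sign $(-1)^{m-1}$. Since $Q(-y)$ has sign $(-1)^n$ for large $y$, the proposition follows.

Fix $1\le i<m$ and set
$$a=y_i,\qquad y=a\,\frac{1+3\eta}{1-\eta},\qquad v(\eta)=(1-\eta)u(y).$$
By (2.2), $v''+Kv=0$, where
$$K(\eta)=\frac{16a(n+1)(n+2)}{(1+3\eta)(1-\eta)^3(1+y)^2}.$$
Here $y$ increases with $\eta$, and $(1+3\eta)(1-\eta)^3=1-6\eta^2+8\eta^3-3\eta^4$. Hence $K(-\eta)>K(\eta)$ for $0<\eta<1/3$.

Let $-\eta_0\ge-1/3$ correspond to $y_{i-1}$. The functions $v(\eta)$ and $-v(-\eta)$ vanish at $0$ and have the same slope there. By Sturm comparison,
$$|v(\eta)|>|v(-\eta)|>0\qquad(0<\eta<\eta_0).$$
So the reflected left arch lies under the right arch.

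Since $u\,dy=4a(1-\eta)^{-3}v\,d\eta$, it remains to prove $\omega(\eta)\ge\omega(-\eta)$ for
$$\omega=y^{p-2}(y+Y)^{-2p}(1+y)^{n+1}(1-\eta)^{-3}.$$
Put $H=(Y-a)/(Y+a)$ and $w=a/(1+a)$, both in $(0,1)$. Up to a positive constant,
$$\omega=(1+3\eta)^{p-2}(1-\eta)^{p-n-2}\big(1+(1-2H)\eta\big)^{-2p}\big(1+(4w-1)\eta\big)^{n+1}.$$
Therefore $\log(\omega(\eta)/\omega(-\eta))=2\sum_{j\text{ odd}}A_j\eta^j/j$ for $0<\eta<1/3$, with
$$A_j=(p-2)3^j-(p-1)-2p(1-2H)^j+(n+1)\big(1+(4w-1)^j\big).$$
For odd $j\ge3$ we have $A_j\ge24p-53>0$. Also $A_1=4(pH+s^2-\frac54)$, where $s=\sqrt{(n+1)w}$.

The coefficient of $u$ in (2.2) decreases, so Sturm comparison gives
$$Y-a\ge\pi(1+a)\sqrt{\frac a{(n+1)(n+2)}}.$$
Thus $1/H=1+2a/(Y-a)\le1+ps$, and $pH\ge2/(1+2s)$. Finally,
$$\frac{A_1}4\ge\frac2{1+2s}+s^2-\frac54=\frac{(s-\frac12)^2(2s+3)}{1+2s}\ge0.\qquad\square$$

### 2.2. Separation of zeros under iteration

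Let $\mathcal L$ act on polynomials through their coefficients. For a polynomial $P$ with only negative zeros, let $\operatorname{gap}P$ be the minimum of $\log(y'/y)$ over consecutive zeros $-y'\le-y$, listed with multiplicity. This is the logarithm of the logarithmic mesh studied in [5, 7].

The next result is a quantitative form of Brändén's theorem. As in [2], the tool is the Grace–Walsh–Szegő theorem [11]: *a symmetric multi-affine polynomial has no zero in the closed unit polydisk if its diagonal restriction has none in the closed unit disk.*

**Proposition 2.2.** *Let $P(x)=\sum a_kx^k=\prod_{j=1}^n(1+\lambda_jx)$, where $n\ge2$ and $0<\lambda_1\le\dots\le\lambda_n$. Put $\delta=\pi/(n+\frac32)$ and $q=e^{\operatorname{gap}P}$.*

1. *The polynomial $\mathcal LP$ has $n$ negative zeros, and $\operatorname{gap}\mathcal LP\ge2\max\{\delta,\operatorname{gap}P\}$.*
2. *For $1\le k<n$, we have $a_k^2\ge q\,a_{k-1}a_{k+1}$.*

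*Proof.* (1) For $\alpha\in\mathbb R^n$, define the real number
$$\Psi(\alpha)=\frac2\pi\int_0^\pi\prod_{j=1}^n(\cos\alpha_j+i\sin\alpha_j\cos t)\,\sin^2t\,dt.$$
Termwise integration gives $\mathcal LP(x^2)=\frac2\pi\int_0^\pi P(xe^{it})P(xe^{-it})\sin^2t\,dt$. Hence
$$\mathcal LP(-y)=\Psi(\alpha(y))\prod_j(1+\lambda_j^2y),\qquad\alpha_j(y)=2\arctan(\lambda_j\sqrt y).$$

The diagonal restriction of $\Psi$ is $\psi$. It is a constant multiple of $\prod_m\sin(\alpha-\theta_m)$, where $0<\theta_1<\dots<\theta_n<\pi$. By (2.2) and Sturm comparison, consecutive points among $0,\theta_1,\dots,\theta_n,\pi$ are more than $\delta$ apart. For $0<\phi\le\delta$, partial fractions therefore give
$$\frac{\psi(\alpha+\phi)}{\psi(\alpha)}=b_0+\sum_mb_m\cot(\alpha-\theta_m),\qquad b_0\in\mathbb R,\quad b_m=\frac{\psi(\theta_m+\phi)}{\psi'(\theta_m)}>0.$$
This quotient has negative imaginary part in the upper half-plane, including at $i\infty$. So $e^{in\alpha}(\psi(\alpha+\phi)-i\psi(\alpha))$, as a polynomial in $e^{2i\alpha}$, has no zero in the closed unit disk.

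Put $E_\phi(\alpha)=\Psi(\alpha+\phi\mathbf1)-i\Psi(\alpha)$. Then $e^{i\sum\alpha_j}E_\phi$ is symmetric and multi-affine in the variables $e^{2i\alpha_j}$. By the Grace–Walsh–Szegő theorem, it has no zero in the closed polydisk.

Let $\Theta$ be a continuous branch of $-\arg E_\delta$ on $\mathbb R^n$. It is symmetric, and $\Psi=0$ exactly where $\Theta\in\pi\mathbb Z$. As a function of one variable, $E_\delta=Ae^{-i\alpha_j}+Be^{i\alpha_j}$ with $|B|<|A|$. Thus $\Theta$ strictly increases in $\alpha_j$, and it gains $\pi$ when $\alpha_j$ gains $\pi$.

As $y$ runs from $0$ to $\infty$, $\Theta(\alpha(y))$ gains $n\pi$. Since $\Psi(0)=1$, the polynomial $\mathcal LP$ has $n$ distinct negative zeros. Consecutive zeros $-y'<-y$ satisfy $\Theta(\alpha(y'))=\Theta(\alpha(y))+\pi$.

At such a zero, $E_\phi\ne0$ forces $\Psi(\alpha(y)+\phi\mathbf1)\ne0$ for $0<\phi\le\delta$. Hence $\Theta(\alpha(y)+\delta\mathbf1)<\Theta(\alpha(y'))$, and $\alpha_j(y')>\alpha_j(y)+\delta$ for some $j$. Since $d\alpha_j/d\log y=\frac12\sin\alpha_j\le\frac12$, we get $\log(y'/y)>2\delta$.

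Moreover, $\alpha_j(q^2y)\le\alpha_{j+1}(y)$ for $j<n$, and $\alpha_n(q^2y)<\alpha_1(y)+\pi$. By symmetry and monotonicity, $\Theta(\alpha(q^2y))<\Theta(\alpha(y))+\pi$. Thus $y'>q^2y$.

(2) By Newton's inequalities, the quotient $e_{k+1}/e_k$ of elementary symmetric functions is nondecreasing in each variable. Since $q\lambda\le(\lambda_2,\dots,\lambda_n,\infty)$ coordinatewise,
$$q\,\frac{a_{k+1}}{a_k}\le\frac{e_k}{e_{k-1}}(0,\lambda_2,\dots,\lambda_n)\le\frac{a_k}{a_{k-1}}.\qquad\square$$

## 3. Boros–Moll sequences

The Boros–Moll coefficients are
$$d_k(n)=4^{-n}\sum_{r=k}^n2^r\binom{2n-2r}{n-r}\binom{n+r}r\binom rk.\tag{3.1}$$
Kauers and Paule [6] proved their log-concavity, and Chen, Dou and Yang [4] reached the third iterate. Chen, Yang and Zhang [3] proposed proving real-rootedness of the first iterate. Xie and Zhang [14] did so by testing signs at the zeros of $N_n$, using a double integral for the coefficients. We borrow both ideas. Proposition 2.1 replaces their expansion in derivatives and their bounds for its partial sums.

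**Theorem 3.1.** *For every $n\ge0$, the sequence $a=(d_k(n))_{k=0}^n$ is strictly infinitely log-concave. If $n\ge2$ and $j\ge\lfloor\log_2n\rfloor+1$, then*
$$(a_k^{[j]})^2\ge3a_{k-1}^{[j]}a_{k+1}^{[j]}\qquad(1\le k<n).$$

### 3.1. Moment representation of the first iterate

Fix $n\ge1$. For real $k>-n-1$, put
$$m_k=\int_0^1x^{-1/2}(1-x)^{n+k}(1+x)^{n-k}dx=\frac12\int_0^\infty\frac{e^{-kt}\,dt}{\sinh^{1/2}(t/2)\cosh^{2n+3/2}(t/2)},$$
where $x=\tanh(t/2)$. For integers $0\le k\le n$, expand $(1+x)^{n-k}=(2x+(1-x))^{n-k}$ and evaluate the beta integrals. The term containing $(2x)^i$ matches the term $r=n-i$ of (3.1). This gives the formula, also used in [15],
$$d_k(n)=K_n\binom nkm_k,\qquad K_n=\frac{\Gamma(2n+3/2)}{2^n\sqrt\pi\,n!^2}.\tag{3.2}$$
Integrating the derivative of $x^{1/2}(1-x)^{n+k}(1+x)^{n-k}$ gives
$$(n+k)m_{k-1}+(n-k)m_{k+1}=(2n+1)m_k\qquad(k\ge0).\tag{3.3}$$

For $T>0$, write $C=\cosh(T/2)$ and $h=\tanh(T/2)$. Define
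$$\langle F\rangle=\int_1^C\frac{F(x)\,dx}{(C-x)^{1/2}(C+x)^{2n+3/2}(x^2-1)^{1/2}}
=\int_0^1\frac{F(x)}{(C+x)^{2n+3/2}(x+1)^{1/2}}\frac{ds}{\sqrt{s(1-s)}},\tag{3.4}$$
where $x=1+(C-1)s$ in the second integral. Put
$$\rho=\langle1\rangle,\quad M=\langle x\rangle,\quad\sigma=2\langle x^2-1\rangle,\quad\kappa=\rho-n\sigma,\quad\mu=n+\tfrac12.$$
Primes denote derivatives in $T$. By the second integral, these functions are smooth on $[0,\infty)$, they and their derivatives are $O(C^{-2n})$, and $\sigma(0)=\sigma'(0)=0$.

In a product of two moments, substitute $t_{1,2}=T/2\pm\operatorname{arcosh}x$. Then
$$2\sinh\tfrac{t_1}2\sinh\tfrac{t_2}2=C-x,\qquad2\cosh\tfrac{t_1}2\cosh\tfrac{t_2}2=C+x.$$
Up to one common positive constant, the quantities
$$m_k^2,\qquad m_km_{k\pm1},\qquad m_{k-1}m_{k+1}-m_k^2$$
are therefore the Laplace transforms at $k$ of $\rho$, $e^{\mp T/2}M$ and $\sigma$, respectively.

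By (3.2), for $0\le k\le n$,
$$a_k^{[1]}=\frac{K_n^2N_{n,k}}{n+1}\Big((n+1)m_k^2-k(n-k)(m_{k-1}m_{k+1}-m_k^2)\Big).$$
Integration by parts gives, with a constant $K_n'>0$,
$$a_k^{[1]}=K_n'N_{n,k}\int_0^\infty e^{-kT}\chi(T)\,dT,\qquad\chi=(n+1)\rho-n\sigma'+\sigma''.\tag{3.5}$$

**Lemma 3.2.** *We have*
$$\sigma'=h\kappa,\qquad h\rho'=\frac{\mu M}C-(n+1)\rho+\frac{1-h^2}2\kappa,\qquad hM'=\mu\Big(\frac\rho C-M\Big).\tag{3.6}$$
*If $\varepsilon$ is defined by $n\sigma=(1-\varepsilon)(C+1)\rho$, then*
$$\varepsilon\le e^{-nh^2/2},\qquad\mu M\ge(n+1-\varepsilon/2)\rho.\tag{3.7}$$

*Proof.* The substitution $x=Cz$ gives
$$C^{2n}\sigma=2\int_{1/C}^1(1-z)^{-1/2}(1+z)^{-2n-3/2}(z^2-C^{-2})^{1/2}dz.$$
Hence $\frac d{dC}(C^{2n}\sigma)=2C^{2n-1}\rho$, which is the first identity.

Differentiating under the first integral in (3.4), we find
$$\frac d{dC}\langle C^2-x^2\rangle=(2n+1)M-2nC\rho.$$
Since $\langle C^2-x^2\rangle=(C^2-1)\rho-\sigma/2$, the second identity follows.

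For the third, multiply (3.3) by $m_k$ and invert the Laplace transform. The result is $2nCM+(2M\sinh(T/2))'=(2n+1)\rho$.

Now regard $\rho$ as a function of $C$. In the second integral of (3.4), $C+x=(C+1)(1+s\frac{C-1}{C+1})$. So $(C+1)^{2n+1}\rho$ decreases, and
$$C^{2n}\sigma\ge(C+1)^{2n+1}\rho\int_1^C\frac{2z^{2n-1}\,dz}{(z+1)^{2n+1}}=\frac{(C+1)^{2n+1}\rho}n\Big(\Big(\frac C{C+1}\Big)^{2n}-4^{-n}\Big).$$
Thus $\varepsilon\le(\frac{C+1}{2C})^{2n}\le(1-h^2/4)^{2n}\le e^{-nh^2/2}$.

Finally, $M-\rho=\langle x-1\rangle\ge\sigma/(2C+2)=(1-\varepsilon)\rho/(2n)$. This gives the last bound, since $\mu>n$ and $\varepsilon\le1$. $\square$

### 3.2. Decay of the density

**Proposition 3.3.** *Let $n\ge12$ and $p=(n+18)/12$. Then $\chi C^{2p}$ is positive and decreasing.*

*Proof.* Since $p<n$, the function $\chi C^{2p}$ tends to zero. It suffices to prove $\chi'+ph\chi<0$ for $T>0$.

From (3.6) and $h'=(1-h^2)/2$, we get
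$$\chi=\mu M/C+(1+h)\big(1-(n+1)h\big)\kappa.$$
We differentiate once more, using
$$h(M/C)'=\mu(1-h^2)\rho-(\mu+h^2/2)M/C,\qquad h\kappa'=h\rho'-nh^2\kappa.$$
This gives
$$-\frac h{1+h}(\chi'+ph\chi)=C(1-h)B\,\mu M-\big(n^2+nh-\tfrac34(1-h)\big)\rho-J\kappa,\tag{3.8}$$
where
$$B=n-\tfrac12+nh+\tfrac{11}{12}nh^2,\qquad J=\tfrac12(1-h)+nG,\qquad G=-h-\tfrac{17}{12}h^2+\tfrac{11}{12}(n+1)h^3.$$

Put $r=1/C=\sqrt{1-h^2}$ and
$$U=1-3h+(\tfrac56n-3)h^2,\qquad V=1-\tfrac1{12}h^2-\tfrac{11}{12}h^3+2(1+r)G.$$
Direct expansion shows that
$$(n+1)(1-h)B+J=n^2+\tfrac n2(1-h)-nph^2,$$
$$\tfrac12(1-h)B+(1+r)J=\tfrac n2V+\tfrac14(1-h)(1+2r).$$
In (3.8), insert $\kappa=(\varepsilon(C+1)-C)\rho$ and the bound for $\mu M$, and divide by $C\rho$. Use $r\le1-h^2/2$ in the middle term. The result is at least
$$\frac n2(U-\varepsilon V)+\frac{1-h}4\Big(3\big(1-\tfrac12h^2\big)-\varepsilon(1+2r)\Big).$$
The second summand is nonnegative, because $\varepsilon\le e^{-6h^2}\le1-h^2/2$. With $\lambda=nh^2/2$, it remains to prove
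$$0\le V<e^\lambda U.\tag{3.9}$$

If $G\ge0$, then clearly $V\ge0$. If $G<0$, then $h<1/2$, so $3\le2(1+r)\le4$, and
$$V\ge1-4h-6h^2+46h^3\ge(1-4h)^2(1+3h)\ge0.$$
In both cases $V\le1-h^3-3h-\frac{17}4h^2+\frac{11}3(n+1)h^3$. Since $n\ge12$ and $h<1$,
$$V-U\le\big(\tfrac{11}3n+\tfrac83\big)h^3-\big(\tfrac56n+\tfrac54\big)h^2\le nh^2\big(\tfrac{19}5h-\tfrac56\big).$$

On the other hand, $U\ge1-3h+7h^2\ge\frac94h$. Also $e^\lambda-1\ge\lambda e^{\lambda/2}\ge4h\lambda$, because $e^\lambda\ge e\lambda\ge16h^2$. Hence $(e^\lambda-1)U\ge\frac92nh^4$.

The quadratic $\frac92h^2-\frac{19}5h+\frac56$ has negative discriminant. This proves (3.9). $\square$

### 3.3. Small degrees and completion

*Proof of Theorem 3.1.* The cases $n=0,1$ are immediate.

For $2\le n\le11$ we compute two iterates. Running (3.3) downward from $k=n$ gives the ratios $m_{k-1}/m_k$, and hence $c_0$. Then (2.1) gives $c_1$ and $c_2$. The maxima over $k$, rounded upward, are as follows.

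| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|
| $c_0$ | .28 | .37 | .47 | .53 | .58 | .62 | .66 | .68 | .71 | .73 |
| $c_1$ | .16 | .22 | .28 | .33 | .38 | .43 | .46 | .50 | .53 | .55 |
| $c_2$ | .04 | .06 | .09 | .13 | .16 | .19 | .23 | .26 | .29 | .32 |

By (2.1), all iterates are positive and $c_j\le1/3$ for $j\ge2$.

Let $n\ge12$. Then $p=(n+18)/12\ge\frac52$, and $p\ge\frac23\sqrt{n+2}$ by the arithmetic–geometric mean inequality. By (3.5) and Propositions 3.3 and 2.1, the generating polynomial of $a^{[1]}$ has $n$ negative zeros.

By Proposition 2.2(1), the same holds for every later iterate, so all iterates are positive. For $j\ge2$, the gap of the $j$th iterate is at least $2^{j-1}\pi/(n+\frac32)$. If $j\ge\lfloor\log_2n\rfloor+1$, then $2^j\ge n+1$, and the gap is at least
$$\frac{\pi(n+1)}{2n+3}>\log3.$$
Proposition 2.2(2) completes the proof. $\square$

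## 4. Transposed Boros–Moll sequences

Zhao [16] conjectured that $(d_\ell(\ell+k))_{k\ge0}$ is strictly infinitely log-concave for $\ell\ge3$. The proof in [15] is computer-assisted in every range of $\ell$. We prove the following part of the conjecture by hand. The argument does not cover $3\le\ell<1000$.

**Theorem 4.1.** *For every integer $\ell\ge1000$, the sequence $a_k=d_\ell(\ell+k)$, $k\ge0$, is strictly infinitely log-concave.*

As in Liu and Mao [8] and in [15], we work on shrinking disks and stop at a depth depending on $k$. Their accumulated error estimates are replaced by an invariant bound.

### 4.1. Holomorphic estimates

Write $\mathscr DF(z)=F(z-1)-2F(z)+F(z+1)$. If the Taylor coefficients of $F$ at $z$ satisfy $|F_m|\le AR^{-m}$ for $m\ge1$, with $R>1$, then
$$|\mathscr DF(z)|\le2A/(R^2-1).\tag{4.1}$$
We use Rogosinski's theorem [12]: *if $F$ is subordinate on the unit disk to a convex univalent function $\Phi$, then $|F_m|\le|\Phi'(0)|$ for all $m\ge1$.*

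For $|c|<1$, put $c^+=c^2\exp(\mathscr D\log(1-c))$. This is the map in (2.1).

**Lemma 4.2.** *Let $c$ be holomorphic near $|z-z_0|\le R$, with $|c|\le e^{-\gamma}<1$ on this disk.*

1. *If $R^2\ge\coth(\gamma/2)$, then $|c^+(z_0)|\le e^{-2\gamma}$.*
2. *If $\gamma(R+3.39)^2\ge23.4$, then some iterate of $c$ has modulus at most $q_*$ at $z_0$. Up to that step, the iterates have modulus below $1$ on concentric closed disks whose radii decrease by more than $1$ at each step.*

*Proof.* (1) Put $q=e^{-\gamma}$ and $x=|c(z_0)|^2/q^2$. If $x=1$, then $c$ is constant and the claim is clear.

Otherwise, let $\varphi$ be a Möbius map of the unit disk onto $|w|<q$ with $\varphi(0)=c(z_0)$. The function $\log(1-\varphi)$ is convex and univalent, and its derivative at $0$ has modulus at most $q(1-x)/(1-q)$. Since $R^2-1\ge2q/(1-q)$, Rogosinski's theorem and (4.1) give $|\mathscr D\log(1-c)(z_0)|\le1-x$. Hence $|c^+(z_0)|\le q^2xe^{1-x}\le q^2$.

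(2) Let $m\ge0$ be least with $2^m\gamma\ge\log(1/q_*)=0.9624\ldots$. We may assume $m\ge1$. We apply (1) at each point of successively smaller disks. Since $\sqrt{\coth(t/2)}\le\sqrt{2/t}\,(1+t^2/24)$, the total loss of radius is
$$\sum_{j<m}\sqrt{\coth(2^{j-1}\gamma)}\le(2+2\sqrt2)\big(\gamma^{-1/2}-(2^m\gamma)^{-1/2}\big)+0.087<\frac{4.83}{\sqrt\gamma}-3.39<R.\qquad\square$$

### 4.2. Comparison with a binomial column

*Proof of Theorem 4.1.* Put $X=z(z+\ell+1)$. For the sequence $\binom{k+\ell}\ell$, the first three ratios are the values at $z=k$ of
$$\bar c_0=\frac X{X+\ell},\qquad\bar c_1=\frac X{X+2\ell-2},\qquad\bar c_2=\frac{X^2}{(X+\ell)(X+3\ell-6)}.$$

By (3.2), $a_k=K_{k+\ell}\binom{k+\ell}\ell I(k+2\ell+1)$, where
$$I(\zeta)=\frac12\int_0^\infty e^{-\zeta s}x^{-3/2}(1+x)^{-2\ell}ds,\qquad x=\sqrt{1-e^{-s}}.$$
The density is a completely monotone function of a Bernstein function, so it is completely monotone. Thus $I$ is a positive mixture of the functions $1/(\zeta+t)$, $t\ge0$, and $|\operatorname{Im}\log I|<\pi/2$ for $\operatorname{Re}\zeta>0$. Rogosinski's theorem for this strip gives
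$$|\mathscr D\log I(\zeta)|\le\frac4{(\operatorname{Re}\zeta)^2-1}\qquad(\operatorname{Re}\zeta>1).$$

For $j\le2$, the ratios of $a$ are interpolated by $c_j=\bar c_je^{g_j}$, where
$$g_0=\log\frac{1-(4z+4\ell+4)^{-2}}{1-(4z+4\ell)^{-2}}+\mathscr D\log I(z+2\ell+1),\qquad g_{j+1}=2g_j+\mathscr D\log(1-\xi_j),$$
$$\xi_0=\frac X\ell(e^{g_0}-1),\qquad\xi_1=\frac X{2\ell-2}(e^{g_1}-1).$$
Indeed, $1-c_j=(1-\bar c_j)(1-\xi_j)$ for $j=0,1$. The value $\bar c_j(0)=0$ agrees with extension by zero.

Fix $k\ge1$ and put $Z=k+\ell+1$. Cauchy's estimate and (4.1) give, in turn:

- on $|z-k|\le0.7Z$, the bounds $|g_0|\le46/Z^2$ and $|\xi_0|\le0.134$;
- on $|z-k|\le0.6Z$, the bounds $|g_1|\le121/Z^2$ and $|\xi_1|\le0.16$;
- on $|z-k|\le0.5Z$, the bound $|g_2|\le300/Z^2$.

In particular, $c_0(k)<1$ and $c_1(k)<1$. At a point of the last disk where $(\ell-2)\operatorname{Re}(1/X)\ge u\ge0$, we have
$$-\log|c_2|\ge\log\big((1+u)(1+3u)\big)-300/Z^2.\tag{4.2}$$
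We distinguish three ranges of $k$.

*The range $k\le3$.* At $z=k$ we may take $u=0.33$. Then (4.2) gives $c_2(k)<q_*$.

*The range $4\le k\le100$.* Take $R=k$. Since $(\ell+1)/X=1/z-1/(z+\ell+1)$, we may take $u=\frac1{2k}-0.0014$ on $|z-k|\le R$. Thus $|c_2|\le e^{-\gamma}$ there, with
$$\gamma=\log\Big(\big(1+\tfrac1{2k}\big)\big(1+\tfrac3{2k}\big)\Big)-0.006.$$
For $k=4$ we have $\gamma>0.43$, so $\gamma(R+3.39)^2>23.4$. For $5\le k\le100$, this product is at least $(\frac8{4k+3}-0.006)(k+3.39)^2$. That expression increases on this range and exceeds $24$ at $k=5$.

*The range $k>100$.* Take $R=k/2$. Following [15], write $1/X$ as the mean of $(z+s)^{-2}$ over $0\le s\le\ell+1$. For $|\zeta|\le\frac12$ we have $\operatorname{Re}(1+\zeta)^{-2}\ge\frac49$, since the difference at $\zeta=e^{it}/2$ is $(1-\cos t)^2/(18|1+\zeta|^4)$. So we may take $u=4(\ell-2)/(9kZ)$. By (4.2), we may then take $\gamma=1.4\ell/(kZ)$, and $\gamma R^2>31$.

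In all cases, Lemma 4.2(2) or the direct bound provides a depth $T(k)$ with two properties. The interpolated ratios at $k$ are below $1$ through depth $T(k)$, and the last of them is at most $q_*$.

Suppose that $a^{[0]},\dots,a^{[j]}$ are positive. If $j\le T(k)$, then $c_j(k)$ equals its interpolated value. Indeed, both obey (2.1), and the disks used from depth two onward lie in $\operatorname{Re}z\ge0$. If $j>T(k)$, then $c_j(k)\le q_*$ by (2.1). Hence $c_j(k)<1$ for every $k$, and $a^{[j+1]}$ is positive. The theorem follows by induction. $\square$
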